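\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Dh}{\widehat D}
\newcommand{\FB}{\textnormal{\textsc{Fair-Bias}}}
\newcommand{\EFB}{\textnormal{\textsc{Empirical-Fair-Bias}}}

\title{\textbf{A Short Proof for Online Metric Matching\\ with Unknown i.i.d.\ Arrivals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online metric matching when the $n$ requests are independent
samples from a distribution about which the algorithm knows nothing in advance.
Harada proved that every metric space admits a competitive ratio of
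$O((\log\log\log n)^2)$ in this model, and concurrent and later papers obtained
constant ratios. We give a short, self-contained proof of a constant ratio:
$21$ on finite metric spaces and $43$ on arbitrary ones. The proof rests on one
inequality. For $k\le n$, discarding half of a sample of size $2k$ increases its
expected transport distance to the request distribution by at most
$2/\sqrt{nk}$ times the expected offline optimum. Apart from elementary
probability, we use only Kantorovich--Rubinstein duality on a finite set.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of online metric matching consists of $n$ servers at known points
of a metric space and $n$ requests that are revealed one by one. The algorithm
gives each request a free server before seeing the next request, and pays the
distance between the two. Its total payment $\ALG$ is compared with the cost
$\OPT$ of the cheapest perfect matching in hindsight.

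In the \emph{unknown-i.i.d.\ model}, the requests are independent samples from
a distribution $D$, and the algorithm is given neither $D$ nor advance samples
from it. The main theorem of \cite{Har26} states that a competitive ratio of
$O((\log\log\log n)^2)$ is attainable in this model on every metric space. Its
proof is a reduction to the analysis of the \FB\ algorithm for known
distributions \cite{GGPW19}. Constant ratios are now known
\cite{FMV26,FK26,BGJ26,YY26b}. The main difficulty in this line of work is to
bound the cost of matching a small random sample in terms of the optimum for
all $n$ requests. We show that a halving argument of about a page suffices.

\subsection{Our result}
\begin{theorem}\label{thm:main}
Let $n$ servers be placed arbitrarily in an arbitrary metric space. There is a
randomized online algorithm, using no information about $D$, such that
\[
  \E[\ALG]\le 43\,\E[\OPT]
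\]
for $n$ i.i.d.\ requests from any distribution $D$. On a finite metric space,
$43$ can be replaced by $21$.
\end{theorem}

This contains \cite[Theorem~1.1]{Har26}, as well as the constant ratio for
tree metrics in that paper. Our contribution is the proof. The algorithm is
\EFB\ of \cite{FMV26}, and a smaller constant is obtained in \cite{YY26b} by a
longer argument; see Table~\ref{tab:ratios}. We assume no result from the
literature on online matching.

\begin{table}[ht]
\centering
\caption{Guarantees for unknown i.i.d.\ arrivals on finite metric spaces.}
\label{tab:ratios}
\smallskip
\begin{tabular}{@{}lcl@{}}
\toprule
Source & Ratio & Route\\
\midrule
\cite{Har26} & $O((\log\log\log n)^2)$ & reduction to the bound of \cite{GGPW19}\\
\cite{FMV26} & $O(1)$ & clusters along a minimum spanning tree\\
\cite{FK26} & $4201$ & a bound for \FB, then \cite{Har26}\\
\cite{BGJ26} & $45$ & urn process and exponential order statistics\\
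\cite{YY26b} & $9$ & urn process and an absorption operation\\
Theorem~\ref{thm:main} & $21$ & halving a sample\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Proof overview}
Let $w_k$ be the expected transport distance between $D$ and the empirical
distribution of $k$ samples from $D$. Known symmetry arguments show that the
algorithm pays at most $\E[\OPT]+2\sum_{k\le n}w_k$ in expectation. We bound
this sum by proving
\begin{equation}\label{eq:halving}
  w_k\le w_{2k}+\frac{2\,\E[\OPT]}{\sqrt{nk}}\qquad(1\le k\le n).
\end{equation}
An optimal transport plan from $2k$ samples to $D$ cuts $D$ into $2k$ pieces of
equal mass, one for each sample. Keep a random half of the samples. Spreading
each kept sample over its own piece costs $w_{2k}$ on average. It remains to
move the mixture of the kept pieces to $D$. The offline optimum has to pay for
a fraction of just such a move, because $n$ random requests overload a random
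half of the pieces by a relative amount of order $\sqrt{k/n}$. This gives
\eqref{eq:halving}. When we sum it over $k$, the terms $w_{2k}$ contribute
about half of the left-hand side and can be absorbed into it.

\subsection{Related work}
\paragraph{Adversarial and random-order arrivals.}
Against an adversary, the best deterministic ratio is $2n-1$
\cite{KP93,KMV94}, and randomization gives $O(\log^2 n)$ \cite{BBGN14}. For
adversarial requests in random order, the best ratio is $\Theta(\log n)$
\cite{Rag16}.

\paragraph{Constant ratios for i.i.d.\ arrivals.}
\cite{FMV26} and \cite{FK26} show that \FB\ is
$O(1)$-competitive.\footnote{We describe \cite{FK26} from its statement of
results and have not examined its proof of the bound for \FB.}
\cite{BGJ26} prove a constant ratio for the SOAR algorithm of \cite{CKKZ26},
and \cite{YY26b} find the sharp form of the inequality behind that analysis.
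All four papers also cover unknown distributions.
Section~\ref{sec:compare} compares the proofs.

\paragraph{Sources of the ideas used here.}
Section~\ref{sec:efb} is due to \cite{FMV26}. Transporting an empirical
distribution that includes the current request is also the basis of
\cite{Har26}. The subsampling argument for \eqref{eq:subset} appears in
\cite{FMV26} and in \cite[Lemma~7]{BGJ26}, where it is credited to earlier work
including \cite{YY26a}. Lemma~\ref{lem:mixture} adapts an idea of
\cite{GGPW19}, who bound $\E[\OPT]$ from below by conditioning on which servers
receive the most requests and then averaging. \cite{FMV26} extend that idea to
clusters of servers, and their argument is the closest to ours. Our version
uses the standard tools of random signs \cite[Chapter~4]{LT91} and fourth
moments \cite{Ber97}. Repeated halving is familiar from discrepancy theory
\cite{Mat99}. The step that we believe to be new is Lemma~\ref{lem:halving},
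which takes the clusters to be the rows of an optimal plan for a sample of
twice the size.

\section{Preliminaries}\label{sec:prelim}
\subsection{The model and benchmark}\label{subsec:model}
The metric space is $(X,d)$. The servers have labels $j\in[n]=\{1,\ldots,n\}$
and positions $s_j\in X$, which may coincide. The requests $r_1,\ldots,r_n$ are
i.i.d.\ with law $D$, and
\[
  \OPT=\min_{\tau}\sum_{t=1}^n d(r_t,s_{\tau(t)}),
\]
where $\tau$ ranges over the permutations of $[n]$. An algorithm is
$\beta$-competitive if $\E[\ALG]\le\beta\,\E[\OPT]$ for all server positions
and all $D$. The expectation includes the algorithm's own randomness.

\paragraph{Reduction to finite metric spaces.}
Following \cite{MNP06}, let $r_t'$ be a server position nearest to $r_t$,
whether or not that server is free, with ties going to the smallest label. The
points $r_t'$ are i.i.d.\ in the finite space of server positions. Run a
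$\beta$-competitive algorithm on them, and give $r_t$ the server chosen for
$r_t'$. Since $\sum_t d(r_t,r_t')\le\OPT$, the optimum for the moved requests
is at most $2\,\OPT$, and moving the requests back adds at most $\OPT$ to the
algorithm's cost. The resulting ratio is $2\beta+1$. From now on, $X$ is finite
unless stated otherwise.

\subsection{Transport costs}
Write $\delta_x$ for the unit mass at $x$. A \emph{transport plan} between
distributions $\mu=\sum_i p_i\delta_{x_i}$ and $\eta=\sum_j q_j\delta_{y_j}$ is
a nonnegative matrix $\pi$ with row sums $p_i$ and column sums $q_j$. Its cost
is $\sum_{i,j}\pi(i,j)d(x_i,y_j)$, and the least cost is $W_1(\mu,\eta)$.
Points may be listed more than once; merging or proportionally splitting their
rows or columns does not change the cost. Kantorovich--Rubinstein duality
\cite[Theorem~1.14]{Vil03}, which here is linear programming duality, states
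that
\[
  W_1(\mu,\eta)=\|\mu-\eta\|,
  \qquad\text{where}\quad
  \|v\|=\max_{f\ 1\text{-Lipschitz}}\ \sum_{x\in X}f(x)v(x)
\]
for signed measures $v$ of total mass zero. All we need from this formula is
that $\|\cdot\|$ is a norm, so that the triangle inequality and Jensen's
inequality apply.

For the analysis, extend the requests to an infinite i.i.d.\ sequence. For
$k\ge1$ and nonempty $A\subseteq[n]$, put
\[
  \Dh_k=\frac1k\sum_{i=1}^k\delta_{r_i},\qquad
  w_k=\E\|\Dh_k-D\|,\qquad
  \nu_A=\frac1{|A|}\sum_{j\in A}\delta_{s_j},\qquad
  \nu=\nu_{[n]}.
\]
A perfect matching with weight $1/n$ on each edge is a transport plan, so
\begin{equation}\label{eq:opt}
  \E\|\Dh_n-\nu\|\le\E[\OPT]/n.
\end{equation}

We record three standard estimates.
\begin{lemma}\label{lem:basic}
The sequence $(w_k)$ is nonincreasing, and $nw_n\le2\,\E[\OPT]$. If
$1\le k\le n$ and $A$ is a uniformly random $k$-subset of $[n]$, then
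\begin{equation}\label{eq:subset}
  \E\|\nu_A-D\|\le w_k+\E[\OPT]/n.
\end{equation}
\end{lemma}
\begin{proof}
The distribution $\Dh_{k+1}$ is the average of the $k+1$ empirical
distributions obtained by omitting one sample. Each has the law of $\Dh_k$, so
$w_{k+1}\le w_k$.

Since $\E[\Dh_n]=D$, Jensen's inequality gives $\|D-\nu\|\le\E\|\Dh_n-\nu\|$.
Hence $w_n\le2\,\E\|\Dh_n-\nu\|$, and \eqref{eq:opt} gives the second claim.

For \eqref{eq:subset}, let $\tau$ be an optimal matching and let $I$ be a
uniform $k$-subset of $[n]$ independent of the requests. Then $A=\tau(I)$ is a
uniform $k$-subset, and $\frac1k\sum_{i\in I}\delta_{r_i}$ has the law of
$\Dh_k$. The distance from this distribution to $\nu_A$ is at most
$\frac1k\sum_{i\in I}d(r_i,s_{\tau(i)})$, whose mean is $\E[\OPT]/n$. The
triangle inequality finishes the proof.
\end{proof}

\section{The Empirical-Fair-Bias algorithm}\label{sec:efb}
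We recall the algorithm of \cite{FMV26} and reprove the one property of it that
we need.

\subsection{Definition of the algorithm}
Let $F_t$ be the set of free labels when $r_t$ arrives, so $F_1=[n]$. After
seeing $r_t$, the algorithm takes two steps.
\begin{enumerate}
\item Compute an optimal plan $\pi_t$ from $\Dh_t$ to $\nu_{F_t}$, with rows
indexed by $X$ and columns by $F_t$. Ties are resolved by a fixed rule, so that
$\pi_t$ is a function of $(\Dh_t,F_t)$.
\item Using fresh randomness, choose $a_t=j\in F_t$ with probability
$\pi_t(r_t,j)/\Dh_t(r_t)$. Match $r_t$ to server $a_t$ and set
$F_{t+1}=F_t\setminus\{a_t\}$.
\end{enumerate}
Row $r_t$ of $\pi_t$ sums to $\Dh_t(r_t)\ge1/t$, so the second step is well
defined. Neither step refers to $D$.

\subsection{The cost of one assignment}
\begin{lemma}[{after \cite[Lemma~6.2]{FMV26}}]\label{lem:efb}
For each $t\in[n]$, the set $F_t$ is a uniform $(n-t+1)$-subset of $[n]$,
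independent of $(\Dh_t,r_t)$. Moreover,
\[
  \E[d(r_t,s_{a_t})]=\E\|\Dh_t-\nu_{F_t}\|.
\]
\end{lemma}
\begin{proof}
The first assertion is trivial for $t=1$. Assume it for $t$. Since the requests
are exchangeable, the conditional law of $r_t$ given $\Dh_t$ is $\Dh_t$ itself.
By the assumed independence, conditioning also on $F_t$ does not change this.
Thus, given $(\Dh_t,F_t)$, the pair $(r_t,a_t)$ has law $\pi_t$. This proves
the cost formula at time $t$.

It also shows that, given $(\Dh_t,F_t)$, the label $a_t$ is uniform on $F_t$,
because the columns of $\pi_t$ have equal sums. Hence $F_{t+1}$ is a uniform
$(n-t)$-subset independent of $\Dh_t$. The next request is independent of the
past, so $F_{t+1}$ is independent of $(\Dh_t,r_{t+1})$. This pair determines
$(\Dh_{t+1},r_{t+1})$, which proves the first assertion for $t+1$.
\end{proof}

\section{Bounding cumulative transport costs}\label{sec:halving}
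This section proves \eqref{eq:halving} and sums it. The algorithm plays no role
here. We first show that, however $D$ is cut into $2k$ pieces of equal mass, a
random half of the pieces is close to $D$.

\begin{lemma}\label{lem:mixture}
Let $1\le k\le n$, and suppose that
$D=\frac1{2k}\sum_{i=1}^k(\mu_i^++\mu_i^-)$ for probability distributions
$\mu_i^\pm$. For $\sigma\in\{+,-\}^k$, put
$\mu_\sigma=\frac1k\sum_{i=1}^k\mu_i^{\sigma_i}$. If $\sigma$ is uniformly
random, then
\[
  \E_\sigma\|\mu_\sigma-D\|\le\frac{2\,\E[\OPT]}{\sqrt{nk}}.
\]
\end{lemma}
\begin{proof}
We can generate $\Dh_n$ by throwing $n$ balls independently and uniformly into
$2k$ bins $(i,\pm)$, and drawing one request from $\mu_i^\pm$ for each ball in
bin $(i,\pm)$. Let $H_i\ge L_i$ be the loads of the two bins with index $i$.
Swapping the two bins of any pair preserves the joint law of the loads. We may
therefore generate $\Dh_n$ as follows instead: sample $(H_i,L_i)_{i\le k}$,
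choose an independent uniform $\sigma$, and for each $i$ draw $H_i$ requests
from $\mu_i^{\sigma_i}$ and $L_i$ requests from $\mu_i^{-\sigma_i}$.

Put $\lambda=\E[H_i+L_i]=n/k$ and $\theta=\E[H_i-L_i]/\lambda$, which do not
depend on $i$. Since $\mu_\sigma+\mu_{-\sigma}=2D$,
\[
  \E[\Dh_n\mid\sigma]
  =\frac{1+\theta}2\,\mu_\sigma+\frac{1-\theta}2\,\mu_{-\sigma}
  =D+\theta(\mu_\sigma-D).
\]
By \eqref{eq:opt} and Jensen's inequality,
\begin{equation}\label{eq:tilt}
  \frac{\E[\OPT]}n
  \ge\E_\sigma\|(D-\nu)+\theta(\mu_\sigma-D)\|
  \ge\theta\,\E_\sigma\|\mu_\sigma-D\|.
\end{equation}
For the last step, pair $\sigma$ with $-\sigma$, which negates $\mu_\sigma-D$,
and use $\|u+v\|+\|u-v\|\ge2\|v\|$.

It remains to estimate $\theta$. We have $H_1-L_1=|Z|$, where $Z$ is a sum of
$n$ independent variables that equal $+1$ and $-1$ with probability $1/(2k)$
each, and $0$ otherwise. Thus $\E[Z^2]=\lambda$ and, since $\lambda\ge1$,
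\[
  \E[Z^4]=\frac nk+\frac{3n(n-1)}{k^2}\le4\lambda^2.
\]
H\"older's inequality $(\E[Z^2])^3\le(\E|Z|)^2\,\E[Z^4]$ gives
$\E|Z|\ge\sqrt\lambda/2$. Hence $\theta\ge\frac12\sqrt{k/n}$, and the lemma
follows from \eqref{eq:tilt}.
\end{proof}

We next let a sample of size $2k$ determine the pieces.
\begin{lemma}\label{lem:halving}
For $1\le k\le n$, we have $w_k\le w_{2k}+2\,\E[\OPT]/\sqrt{nk}$.
\end{lemma}
\begin{proof}
Fix $2k$ points $x_1^\pm,\ldots,x_k^\pm$, with empirical distribution $\eta$.
Take an optimal plan from $\eta$ to $D$ with one row for each of these points,
and let $\mu_i^\pm$ be $2k$ times the row of $x_i^\pm$. Each $\mu_i^\pm$ is a
probability distribution on $X$. The column sums and the cost of the plan give
\[
  D=\frac1{2k}\sum_{i=1}^k(\mu_i^++\mu_i^-),
  \qquad
  \|\eta-D\|=\frac1{2k}\sum_{i=1}^k
  \Bigl(\|\delta_{x_i^+}-\mu_i^+\|+\|\delta_{x_i^-}-\mu_i^-\|\Bigr),
\]
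where we used $\|\delta_x-\mu\|=\sum_y\mu(y)d(x,y)$. Let $\eta_\sigma$ be the
empirical distribution of the $k$ points $x_i^{\sigma_i}$. By the triangle
inequality,
\[
  \|\eta_\sigma-D\|
  \le\frac1k\sum_{i=1}^k\|\delta_{x_i^{\sigma_i}}-\mu_i^{\sigma_i}\|
     +\|\mu_\sigma-D\|.
\]
For uniform $\sigma$, the first term on the right has mean exactly
$\|\eta-D\|$. Lemma~\ref{lem:mixture} bounds the mean of the second, so
\[
  \E_\sigma\|\eta_\sigma-D\|\le\|\eta-D\|+\frac{2\,\E[\OPT]}{\sqrt{nk}}.
\]
This holds for every choice of the $2k$ points. Now draw them independently
from $D$ and take expectations. Then $\eta$ has the law of $\Dh_{2k}$, and for
each $\sigma$ the distribution $\eta_\sigma$ has the law of $\Dh_k$.
\end{proof}

Adding these inequalities bounds the cumulative cost.
\begin{theorem}\label{thm:sum}
For all server positions and every $D$, we have
$\sum_{k=1}^n w_k\le10\,\E[\OPT]$.
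\end{theorem}
\begin{proof}
Call the sum $T$. By the first two claims of Lemma~\ref{lem:basic},
\[
  \sum_{k=1}^n w_{2k}
  \le\frac12\sum_{k=1}^{2n}w_k
  \le\frac{T+nw_n}2
  \le\frac T2+\E[\OPT].
\]
Summing Lemma~\ref{lem:halving} over $k$ and using
$\sum_{k=1}^n k^{-1/2}\le2\sqrt n$, we get $T\le T/2+5\,\E[\OPT]$.
\end{proof}

\section{Competitive analysis}\label{sec:analysis}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a finite metric space, run the algorithm of Section~\ref{sec:efb}. By
Lemma~\ref{lem:efb}, the triangle inequality and \eqref{eq:subset},
\[
  \E[d(r_t,s_{a_t})]
  \le\E\|\Dh_t-D\|+\E\|\nu_{F_t}-D\|
  \le w_t+w_{n-t+1}+\frac{\E[\OPT]}n.
\]
Sum over $t$ and apply Theorem~\ref{thm:sum}:
\[
  \E[\ALG]\le2\sum_{k=1}^n w_k+\E[\OPT]\le21\,\E[\OPT].
\]
On an arbitrary metric space, the reduction of Section~\ref{subsec:model} turns
this into the ratio $2\cdot21+1=43$.
\end{proof}

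\section{Comparison with earlier proofs}\label{sec:compare}
Sections~\ref{sec:prelim}, \ref{sec:efb} and~\ref{sec:analysis} have
counterparts in the earlier proofs for unknown distributions. The saving is in
Section~\ref{sec:halving}, and we indicate what it replaces.

The proof in \cite{Har26} generates independent virtual requests, bounds the
cost of generating them, and then invokes the competitive ratio of \FB. The
proof of that ratio in \cite{GGPW19} treats three ranges of $k$, using
probabilistic tree embeddings and estimates for the loads of the heaviest bins.
Inequality \eqref{eq:halving} covers all $k$ at once and needs neither tool.

In \cite{FMV26}, the clusters are segments of a tour of a minimum spanning
tree. Bounding the cost inside the clusters requires a comparison of the tree
with $\E[\OPT]$, which uses the integrality gap of the cut relaxation. Samples
that fall in the same cluster require a peeling argument and a recurrence, and
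equal cluster sizes require a reduction to powers of two. These three issues do
not arise in Lemma~\ref{lem:halving}. The cost inside the pieces is $w_{2k}$ by
construction, every sample has its own piece, and the pieces are fractional.

The proofs in \cite{BGJ26,YY26b} study the expected cost $m_k$ of matching two
independent samples of size $k$, and both begin by analyzing how this cost
changes when points are copied by a P\'olya urn. \cite{BGJ26} then pass to
geometric multiplicities, extend dual solutions to added points, and compute a
limit through exponential order statistics. This gives a logarithmic growth
bound for $m_k$, which is summed by an induction with two cases. The result is
transferred from SOAR to \FB, and from there to \EFB. \cite{YY26b} combine the
urn with an identity proved by K\H{o}nig's edge-coloring theorem, a second
operation on random compositions, and a majorization inequality. Their reward
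is the sharp estimate $m_k-m_{k-1}\ge m_k/(2k)$ and the ratio $9$, neither of
which our argument recovers. For a constant ratio, it is enough to compare the
sizes $k$ and $2k$, and the only probabilistic estimate this takes is the
fourth-moment bound in Lemma~\ref{lem:mixture}.

\section*{AI Disclaimer}
The proof and the text of this paper were produced by an AI model.

\end{document}
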